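# Intersection flatness and Mittag-Leffler modules via coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of two theorems of Datta, Epstein and Tucker. The first says that a flat module is Mittag-Leffler exactly when it is intersection flat, and that it then stays intersection flat after every base change. We write down the required stabilizer as an explicit matrix. The second says that, over a complete Noetherian local ring, thirteen conditions on a flat module are equivalent. We deduce it from the coordinate functionals obtained by lifting a basis modulo the maximal ideal. Nothing deeper than the Artin–Rees lemma is used.

## 1. Introduction

Let $R$ be a commutative ring and $F$ a free $R$-module. An element $x\in F$ lies in $IF$ exactly when the ideal $I$ contains the coordinates of $x$. So there is a smallest such ideal, and it consists of values of linear functionals at $x$. One can ask how much of this survives when $F$ is replaced by a flat module $M$.

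Ohm and Rush [OR72] studied both properties. Modules in which the smallest ideal always exists are now called *Ohm-Rush*. Those in which it also comes from functionals are called *Ohm-Rush trace* (Definition 4.1.1). Asking for the first property with submodules of finitely generated modules in place of ideals gives *intersection flatness* [HJ21]. Separately, Raynaud and Gruson [RG71] introduced *Mittag-Leffler* and *strictly Mittag-Leffler* modules. These are defined through *stabilizers* of maps from finitely presented modules (Definition 3.1.1).

The central theorem of Datta, Epstein and Tucker [DET23, Thm. 4.3.1] links the two theories.

**Theorem** (Theorem 3.2.1)**.** *For a flat module over a commutative ring, being Mittag-Leffler, being intersection flat, and being intersection flat after every base change are equivalent. Over a local ring, they hold exactly when every finite subset lies in a pure finite free submodule.*

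The first equivalence, with submodules of arbitrary modules, also appears in work of Marciniak and Szamotulski [MS09, Cor. 3.7]. Both papers obtain the Mittag-Leffler property by quoting [RG71, Part II, Prop. 2.1.8], as does the recent paper [Eps26, Prop. 2.3]. That proposition carries the difficulty. Its standard proof [Sta, Tag 059S] uses Lazard's theorem and the description of Mittag-Leffler modules by inverse systems. The local statement needs a further argument with colimits and duals [RG71, Part II, 2.1.9].

Our proof uses no direct or inverse systems. A map $R^n\to M$ is a tensor in $R^n\otimes M$, and intersection flatness gives a smallest submodule of $R^n$ from which this tensor comes. Any matrix whose rows generate that submodule is a stabilizer. Over a local ring, a minimal set of rows also yields the pure free submodule. The closest earlier arguments we know are the functorial ones of [SSS16] and [GNS17], discussed in Section 5.

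The second theorem is [DET23, Thm. 4.3.12].

**Theorem** (Theorem 4.3.1)**.** *For a flat module $M$ over a complete Noetherian local ring $(R,\mathfrak m)$, the five properties of modules named above coincide. They are also equivalent to the (cyclic) purity of $M$ in its completion or in its double dual, to the separatedness of $L\otimes M$ for all cyclic or all finitely generated $L$, and to the existence of enough finite free direct summands. The dual of $M$ always has these properties.*

Here the saving is larger. Lifting a basis of $M/\mathfrak mM$ gives every $x\in M$ coordinates in $R$, and shows that
$$x\in\bigl(\operatorname{Tr}_M(x)+\mathfrak m^n\bigr)M\quad\text{for all }n,$$
where $\operatorname{Tr}_M(x)$ is the ideal of values of functionals at $x$. Hence separatedness of the quotients $M/IM$ implies the Ohm-Rush trace property at once. This closes a cycle of otherwise elementary implications.

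In this way we avoid all of the following inputs to the proof in [DET23]:

- Matlis duality and Jensen's vanishing theorem for $\operatorname{Ext}$;
- Chevalley's lemma, used through [HJ21, Prop. 5.7(e)];
- flatness of the completion of a flat module;
- the structure theorems [RG71, Part II, 2.3.4 and 2.4.3.1];
- the theory of cyclic stabilizers in [DET23, §§3.3–3.4].

## 2. Preliminaries

### 2.1. Conventions and abbreviations

Rings are commutative, and are not assumed Noetherian until Section 4. Maps are $R$-linear and unadorned tensor products are over $R$. We write $M^*=\operatorname{Hom}_R(M,R)$, and $e_i$ for the standard basis vectors of $R^n$. "Finite free" means free of finite rank. As in [DET23], ML, SML and ORT stand for Mittag-Leffler, strictly Mittag-Leffler and Ohm-Rush trace.

For a submodule $U\subseteq L$, we denote by $UM$ the image of $U\otimes M$ in $L\otimes M$. For a map $g\colon P\to M$ and a module $N$, we put
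$$g_N=\operatorname{id}_N\otimes g\colon N\otimes P\to N\otimes M.$$
The map $g$ is *pure* if every $g_N$ is injective, and *cyclically pure* if $g_N$ is injective for every cyclic $N$. If a composite $h\circ g$ has one of these properties, then so does $g$.

### 2.2. Standard facts

We use Nakayama's lemma and the following facts.

**(F1)** If $M$ is flat and $\varphi\colon L\to N$ is a map, then $\ker(\varphi\otimes\operatorname{id}_M)=(\ker\varphi)M$. In particular, $IM\cap JM=(I\cap J)M$ for ideals $I,J$.

**(F2)** If $Q$ is finitely presented, then $(\prod_\alpha N_\alpha)\otimes Q\to\prod_\alpha(N_\alpha\otimes Q)$ is bijective. Indeed, this is clear for finite free $Q$, and both sides are right exact in $Q$.

**(F3)** Over a local ring $(R,\mathfrak m)$, a linear relation among the members of a minimal generating set has all its coefficients in $\mathfrak m$.

**(F4)** [Mat89, Thms. 8.5 and 8.10] Let $(R,\mathfrak m)$ be Noetherian local and $I$ an ideal. Then $\bigcap_n\mathfrak m^nL=0$ for every finitely generated $L$, so $\bigcap_n(I+\mathfrak m^n)=I$ (Krull). There is also a $c\ge0$ with $I\cap\mathfrak m^{n+c}\subseteq\mathfrak m^nI$ for all $n\ge0$ (Artin–Rees).

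## 3. Stabilizers and intersection flatness

### 3.1. Maps as tensors

**Definition 3.1.1.** Let $M$ be an $R$-module.

(a) $M$ is *intersection flat* if $\bigcap_\alpha U_\alpha M=(\bigcap_\alpha U_\alpha)M$ for every family of submodules $U_\alpha$ of every finitely generated module $L$.

(b) Let $g\colon P\to M$ be a map with $P$ finitely presented. A *stabilizer* of $g$ is a map $f\colon P\to Q$ with $Q$ finitely presented and $\ker f_N=\ker g_N$ for all $N$. The module $M$ is *Mittag-Leffler* if every such $g$ has a stabilizer.

(c) $M$ is *strictly Mittag-Leffler* if for every such $g$ there is a map $f\colon P\to Q$, with $Q$ finitely presented, such that each of $f$ and $g$ factors through the other.

To a map $g\colon R^n\to M$ we attach the tensor
$$t_g=\sum_i e_i\otimes g(e_i)\in R^n\otimes M.$$
To an element $z=\sum_i z_i\otimes e_i\in N\otimes R^n$ we attach its module of relations
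$$\operatorname{Rel}(z)=\Bigl\{a\in R^n:\sum_i a_iz_i=0\Bigr\}.$$

**Lemma 3.1.2** (cf. [GNS17, Lem. 3.3])**.** *If $M$ is flat, then $g_N(z)=0$ if and only if $t_g\in\operatorname{Rel}(z)M$.*

*Proof.* The map $\varphi\colon R^n\to N$ with $\varphi(e_i)=z_i$ has kernel $\operatorname{Rel}(z)$, and
$$g_N(z)=\sum_i z_i\otimes g(e_i)=(\varphi\otimes\operatorname{id}_M)(t_g).$$
Now apply (F1). ∎

### 3.2. Flat Mittag-Leffler modules

**Theorem 3.2.1** [DET23, Thm. 4.3.1]**.** *For a flat module $M$ over a ring $R$, these conditions are equivalent:*

1. *$M$ is ML.*
2. *For every $R$-algebra $S$, the $S$-module $S\otimes M$ is intersection flat.*
3. *$M$ is intersection flat.*

*When $(R,\mathfrak m)$ is local, they are also equivalent to:*

4. *Every finitely generated submodule of $M$ lies in a pure finite free submodule of $M$.*

*Proof.* $(1)\Rightarrow(2)$. Let $L$ be any $R$-module, let $U_\alpha\subseteq L$ be submodules, and let $t\in\bigcap_\alpha U_\alpha M$. Since $t$ is a finite sum of elementary tensors, $t=g_L(z)$ for some $g\colon R^n\to M$ and $z\in L\otimes R^n$. Let $f\colon R^n\to Q$ be a stabilizer of $g$.

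The image of $z$ in each $(L/U_\alpha)\otimes R^n$ is killed by $g_{L/U_\alpha}$, hence by $f_{L/U_\alpha}$. Put $N=\prod_\alpha L/U_\alpha$. By (F2), the image of $z$ in $N\otimes R^n$ is killed by $f_N$, hence by $g_N$. Thus $t$ maps to zero in $N\otimes M$, and (F1) applied to $L\to N$ gives $t\in(\bigcap_\alpha U_\alpha)M$. The opposite inclusion is trivial, so $\bigcap_\alpha U_\alpha M=(\bigcap_\alpha U_\alpha)M$.

If $L$ is an $S$-module, the identification $L\otimes_S(S\otimes M)=L\otimes M$ carries $U(S\otimes M)$ to $UM$ for every $S$-submodule $U$. This proves (2).

$(2)\Rightarrow(3)$. Take $S=R$.

$(3)\Rightarrow(1)$. First consider a map $g\colon R^n\to M$. Let $C$ be the intersection of all submodules $U\subseteq R^n$ with $t_g\in UM$. By (3) we have $t_g\in CM$, so
$$t_g\in UM\iff C\subseteq U.\tag{3.2.1.1}$$
Write
$$t_g=\sum_{j=1}^r u_j\otimes y_j,\qquad u_j\in C,\ y_j\in M.\tag{3.2.1.2}$$
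By (3.2.1.1), the $u_j$ generate $C$. Let $f\colon R^n\to R^r$ be the matrix with rows $u_1,\dots,u_r$. For every $N$ and every $z\in N\otimes R^n$,
$$f_N(z)=0\iff u_1,\dots,u_r\in\operatorname{Rel}(z)\iff t_g\in\operatorname{Rel}(z)M\iff g_N(z)=0.$$
The three steps are the definition of $f$, then (3.2.1.1), then Lemma 3.1.2. So $f$ is a stabilizer of $g$.

Now let $g'\colon P\to M$ be a map with $P$ finitely presented. Choose a surjection $p\colon R^n\to P$ and a stabilizer $f$ of $g'p$. Taking $N=R$ gives $\ker f=\ker(g'p)\supseteq\ker p$, so $f=f'p$ for some $f'$. Every $p_N$ is surjective, so $f'$ is a stabilizer of $g'$.

For the rest of the proof, let $R$ be local.

$(3)\Rightarrow(4)$. Write the given submodule as the image of a map $g\colon R^n\to M$, and keep the notation above. In (3.2.1.2) we may take $u_1,\dots,u_r$ to be a minimal generating set of $C$. Define $\pi\colon R^r\to C$ by $\pi(e_j)=u_j$, and $h\colon R^r\to M$ by $h(e_j)=y_j$. Comparing coordinates in (3.2.1.2) gives $\operatorname{im}g\subseteq\operatorname{im}h$. It suffices to show that $h$ is pure, for then $\operatorname{im}h\cong R^r$ is the required submodule.

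Suppose $h_N(z)=0$, and put $V=\operatorname{Rel}(z)\subseteq R^r$. Lemma 3.1.2 gives $t_h\in VM$. Applying $\pi\otimes\operatorname{id}_M$ gives $t_g\in\pi(V)M$, so $\pi(V)=C$ by (3.2.1.1). Since $\ker\pi\subseteq\mathfrak mR^r$ by (F3), Nakayama's lemma gives $V=R^r$. This says that $z=0$.

$(4)\Rightarrow(1)$. A map $g\colon P\to M$ with $P$ finitely presented factors as a map $f\colon P\to Q$ followed by a pure inclusion $Q\subseteq M$, with $Q$ finite free. Purity gives $\ker f_N=\ker g_N$ for all $N$. ∎

## 4. Ohm-Rush trace modules over complete local rings

Throughout this section, $(R,\mathfrak m)$ is a complete Noetherian local ring. Completions and separatedness are $\mathfrak m$-adic. We write $\gamma\colon M\to\widehat M$ and $\eta\colon M\to M^{**}$ for the canonical maps.

### 4.1. Traces and free summands

**Definition 4.1.1.** A module $M$ is *Ohm-Rush* if $\bigcap_\alpha I_\alpha M=(\bigcap_\alpha I_\alpha)M$ for every family of ideals $I_\alpha$. For $x\in M$, let $\operatorname{Tr}_M(x)$ be the ideal $\{f(x):f\in M^*\}$. The module $M$ is *Ohm-Rush trace* if $x\in\operatorname{Tr}_M(x)M$ for all $x\in M$.

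The next lemma is known (see Section 5) and does not use completeness.

**Lemma 4.1.2.** *Every finite subset of an ORT module $M$ lies in a finite free direct summand.*

*Proof.* First take a single element $x$. Choose minimal generators $f_1(x),\dots,f_r(x)$ of $\operatorname{Tr}_M(x)$, and write $x=\sum_j f_j(x)y_j$ with $y_j\in M$. Applying $f_i$ gives
$$\sum_j\bigl(f_i(y_j)-\delta_{ij}\bigr)f_j(x)=0.$$
By (F3), the matrix $(f_i(y_j))$ is the identity modulo $\mathfrak m$, so it is invertible. It is the matrix of the composite
$$R^r\xrightarrow{\ e_j\mapsto y_j\ }M\xrightarrow{\ (f_1,\dots,f_r)\ }R^r.$$
Hence the $y_j$ form a basis of a direct summand $L$ of $M$, and $x\in L$.

Write $M=L\oplus M'$. The module $M'$ is ORT: for $x'\in M'$, projecting $x'\in\operatorname{Tr}_M(x')M$ to $M'$ gives $x'\in\operatorname{Tr}_M(x')M'\subseteq\operatorname{Tr}_{M'}(x')M'$. Given further elements of $M$, induction on their number places their projections in a finite free summand $L'$ of $M'$. Then $L\oplus L'$ contains $x$ and all of these elements. ∎

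### 4.2. Coordinates on a flat module

**Proposition 4.2.1.** *Let $M$ be flat, and let $(b_i)_{i\in\Lambda}$ be elements of $M$ that lift a basis of $M/\mathfrak mM$.*

1. *The map $M^*\to R^\Lambda=\prod_{i\in\Lambda}R$ given by $f\mapsto(f(b_i))_i$ is an isomorphism.*
2. *For all $x\in M$ and $n\ge1$, we have $x\in(\operatorname{Tr}_M(x)+\mathfrak m^n)M$.*

*Proof.* Fix $n\ge1$ and put $A=R/\mathfrak m^n$. The map $\bigoplus_\Lambda A\to M/\mathfrak m^nM$ defined by the $b_i$ is bijective modulo $\mathfrak m$. Its cokernel $D$ therefore satisfies $D=\mathfrak mD=\dots=\mathfrak m^nD=0$. Let $K$ be its kernel. Since $M/\mathfrak m^nM$ is flat over $A$, the sequence
$$0\to K\to\bigoplus_\Lambda A\to M/\mathfrak m^nM\to0$$
stays exact modulo $\mathfrak m$. So $K=\mathfrak mK$, and $K=0$ as well. Thus the $b_i$ form a basis of $M/\mathfrak m^nM$ over $A$.

Evaluation at the $b_i$ now gives isomorphisms $\operatorname{Hom}_R(M,R/\mathfrak m^n)\cong(R/\mathfrak m^n)^\Lambda$, compatible as $n$ varies. Since $R=\varprojlim R/\mathfrak m^n$, passing to the limit proves (1).

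By (1), there are $\lambda_i\in M^*$ with $\lambda_i(b_j)=\delta_{ij}$. Write $x\equiv\sum_i a_ib_i\pmod{\mathfrak m^nM}$, with a finite sum. Applying $\lambda_i$ gives $a_i\equiv\lambda_i(x)\pmod{\mathfrak m^n}$. So every $a_i$ lies in $\operatorname{Tr}_M(x)+\mathfrak m^n$, which proves (2). ∎

The following lemma is needed only for the conditions that involve $\gamma$ or $\eta$.

**Lemma 4.2.2.** *Let $M$ be flat and $I$ an ideal. If $x\in\bigcap_n(I+\mathfrak m^n)M$, then $\gamma(x)\in I\widehat M$.*

*Proof.* Let $I=(a_1,\dots,a_r)$ and take $c$ as in (F4). For each $n\ge0$, choose $x_n\in IM$ with $x-x_n\in\mathfrak m^{n+c}M$. By (F1),
$$x_{n+1}-x_n\in IM\cap\mathfrak m^{n+c}M=(I\cap\mathfrak m^{n+c})M\subseteq I\mathfrak m^nM.$$
Write $x_{n+1}-x_n=\sum_j a_jy_{jn}$ with $y_{jn}\in\mathfrak m^nM$. Each series $\sum_n y_{jn}$ defines an element $y_j\in\widehat M$. Summing over $n$ gives $\gamma(x)=\gamma(x_0)+\sum_j a_jy_j\in I\widehat M$. ∎

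### 4.3. Equivalence of the conditions

The numbering below matches that of [DET23], where (6) and (6′) form a single item.

**Theorem 4.3.1** [DET23, Thm. 4.3.12]**.** *For a flat module $M$ over a complete Noetherian local ring $(R,\mathfrak m)$, these conditions are equivalent:*

- (1) *$M$ is intersection flat.*
- (2) *$M$ is ML.*
- (3) *$M$ is SML.*
- (4) *$M$ is ORT.*
- (5) *$M$ is Ohm-Rush.*
- (6) *$\gamma\colon M\to\widehat M$ is pure.*
- (6′) *$\gamma$ is cyclically pure.*
- (7) *$\eta\colon M\to M^{**}$ is pure.*
- (8) *$\eta$ is cyclically pure.*
- (9) *$L\otimes M$ is separated whenever $L$ is finitely generated.*
- (10) *$L\otimes M$ is separated whenever $L$ is cyclic.*
- (11) *Every finitely generated submodule of $M$ lies in a finite free direct summand.*
- (12) *Every cyclic submodule of $M$ lies in a finite free direct summand.*
- (13) *The finite free direct summands of $M$ form a filtered family with union $M$.*

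*They all hold if $M$ is complete. Whether or not they hold for $M$, the dual $M^*$ is ORT, flat and SML.*

*Proof.* Condition (10) says that
$$\bigcap_n(I+\mathfrak m^n)M=IM\quad\text{for every ideal }I.\tag{4.3.1.1}$$
We first prove the cycle
$$(10)\Rightarrow(4)\Rightarrow(11)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(9)\Rightarrow(10).$$

$(10)\Rightarrow(4)$. Combine Proposition 4.2.1(2) with (4.3.1.1) for $I=\operatorname{Tr}_M(x)$.

$(4)\Rightarrow(11)$. This is Lemma 4.1.2.

$(11)\Rightarrow(3)$. Let $g\colon P\to M$ be a map with $P$ finitely presented. Choose a finite free summand $Q\supseteq\operatorname{im}g$, with inclusion $\iota$ and retraction $\rho$. Then $f=\rho g$ satisfies $g=\iota f$.

$(3)\Rightarrow(2)$. If $f$ and $g$ factor through each other, then so do $f_N$ and $g_N$. Hence their kernels agree.

$(2)\Rightarrow(1)$. This is part of Theorem 3.2.1.

$(1)\Rightarrow(9)\Rightarrow(10)$. For finitely generated $L$, condition (1) and (F4) give
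$$\bigcap_n\mathfrak m^n(L\otimes M)=\bigcap_n(\mathfrak m^nL)M=\Bigl(\bigcap_n\mathfrak m^nL\Bigr)M=0.$$
Condition (10) is a special case of (9).

We now attach the remaining conditions to the cycle.

$(1)\Rightarrow(5)\Rightarrow(10)$. For the first implication, take $L=R$ in Definition 3.1.1(a). For the second, apply (5) to the ideals $I+\mathfrak m^n$, whose intersection is $I$ by (F4).

$(11)\Rightarrow(13)\Rightarrow(12)\Rightarrow(4)$. Under (11), every element, and the sum of any two finite free summands, lies in a finite free summand. This is (13), which plainly implies (12). If $L$ is a summand with basis $y_1,\dots,y_r$, then a projection $\rho\colon M\to M$ onto $L$ has the form
$$\rho(x)=\sum_j f_j(x)y_j,\qquad f_j\in M^*.\tag{4.3.1.2}$$
For $x\in L$ this gives $x\in\operatorname{Tr}_M(x)M$, so (12) implies (4).

$(11)\Rightarrow(7)$. Suppose $t=\sum_k z_k\otimes x_k\in N\otimes M$ is killed by $\eta_N$. Choose $\rho$ as in (4.3.1.2) that fixes all the $x_k$. Then $\rho=\sigma\eta$, where $\sigma\colon M^{**}\to M$ sends $\psi$ to $\sum_j\psi(f_j)y_j$. Hence $t=\rho_N(t)=\sigma_N\eta_N(t)=0$.

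$(7)\Rightarrow(6)\Rightarrow(6')$ and $(7)\Rightarrow(8)\Rightarrow(6')$. Every $f\in M^*$ induces a map $\widehat f\colon\widehat M\to\widehat R=R$. Define $\theta\colon\widehat M\to M^{**}$ by $\theta(y)(f)=\widehat f(y)$. Then $\eta=\theta\gamma$, which gives $(7)\Rightarrow(6)$ and $(8)\Rightarrow(6')$. The other two implications hold by definition.

$(6')\Rightarrow(10)$. Let $x\in\bigcap_n(I+\mathfrak m^n)M$. Then $\gamma(x)\in I\widehat M$ by Lemma 4.2.2. Since $M/IM\to\widehat M/I\widehat M$ is injective, $x\in IM$.

This proves all the equivalences. If $M$ is complete, then $\gamma$ is an isomorphism, so (6) holds.

Finally, $M^*\cong R^\Lambda$ by Proposition 4.2.1(1). Let $a=(a_i)\in R^\Lambda$. As $R$ is Noetherian, finitely many coordinates $a_{i_1},\dots,a_{i_r}$ generate the ideal generated by all the $a_i$. Write $a_i=\sum_j a_{i_j}c_{ij}$. Then $a=\sum_j a_{i_j}\,(c_{ij})_i$, and each $a_{i_j}$ is the value at $a$ of a coordinate projection. So $M^*$ is ORT. By Lemma 4.1.2 it is a filtered union of free modules, hence flat. It is then SML by $(4)\Rightarrow(3)$. ∎

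**Remark 4.3.2.** The *content* $c_M(x)$ is the intersection of all ideals $I$ with $x\in IM$. It always contains $\operatorname{Tr}_M(x)$. Proposition 4.2.1(2) and (F4) give the opposite inclusion. So $c_M(x)=\operatorname{Tr}_M(x)$ in *every* flat module over a complete Noetherian local ring, whether or not it satisfies the conditions above. This explains why the Ohm-Rush and Ohm-Rush trace properties agree for such modules.

## 5. Scope and acknowledgements

**Scope.** Theorems 3.2.1 and 4.3.1 are the full statements of [DET23, Thms. 4.3.1 and 4.3.12], and only the proofs are our contribution. We do not treat the descent and local-to-global results of that paper.

**Acknowledgements.** Several ingredients come from earlier work.

- Lemma 3.1.2 is a coordinate form of an observation of Gordillo-Merino, Navarro and Sancho, who combine it with a smallest submodule in [GNS17, Lem. 3.3 and Prop. 4.2]. Relatedly, [SSS16, §4] characterizes flat ML modules by the representability of kernels of maps from $R^n$. These papers work in functor categories, and define the ML property by products and by inverse systems respectively. Here the observation produces the stabilizer and the pure free submodule directly, so no theorem comparing the definitions is needed.
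- The implication $(1)\Rightarrow(2)$ of Theorem 3.2.1 is the usual argument with $\prod_\alpha L/U_\alpha$, as in [MS09] and [DET23]. We have written out the one instance of the product criterion [RG71, Part II, Prop. 2.1.5] that it needs.
- The statement of Lemma 4.1.2 follows from [RG71] and is also in [GNS17]. Our proof is modelled on Kaplansky's argument for projective modules over local rings [Kap58]. Trace modules and their products are studied in [Gar76].
- Lifting a basis of $M/\mathfrak mM$ is the classical way to describe complete flat modules; see [RG71, Part II, §2.4], [Eno84] and [Yek11]. What we add is its use in Proposition 4.2.1(2) to pass straight from separatedness to the trace property.
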